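# One secant at a time: a short proof of the Traonmilin–Gribonval recovery theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Traonmilin and Gribonval showed that an arbitrary regularizer $f$ stably recovers an arbitrary cone $\Sigma$ in a Hilbert space, provided the restricted isometry constant $\delta$ on $\Sigma-\Sigma$ is below an explicit threshold $\delta_\Sigma(f)$. We prove this by polarizing on a single secant and observing that the resulting inequality is affine. The proof keeps all their thresholds, uses no outside result, and gives the explicit error constant $\sqrt{1+\delta}/(\delta_\Sigma(f)-\delta)$. This also closes a gap: the original proof obtains a finite constant from a positivity assertion that we show to be false in general.

## 1. Introduction

### Known results

Cai and Zhang [2] proved that the condition $\delta_{2k}<1/\sqrt2$ guarantees stable recovery of $k$-sparse vectors by $\ell^1$ minimization, and likewise of low-rank matrices by nuclear norm minimization. The threshold is sharp by Davies and Gribonval [4].

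Traonmilin and Gribonval [6] extended this to all cones and all regularizers. Their main result is stated as Theorem 1.1 (exact recovery) and Theorem 1.2 (stable recovery), and in a more technical form as Theorem 3.1. All references to [6] are to its arXiv text.

The proof in [6] has four components:

1. a variational formula for the atomic norm, with an approximation argument for closed convex hulls (Fact 2.1);
2. the Cai–Zhang identity for weighted sums of squared norms (Fact 3.1);
3. the expansion of that identity over an approximate atomic decomposition, followed by an infimum and a limit;
4. a one-variable optimization, treated by cases.

The theorem is surveyed in [8] and used in [7]. Recent work at the sharp threshold, such as [10], concerns sparse and low-rank models. I know of no other proof of the general theorem.

### What is new

**A short proof.** Section 3 contains the whole proof and needs none of the four components. We polarize the defect form $B(a,b)=\langle Ma,Mb\rangle-\langle a,b\rangle$ on a model vector $x$ and *one* secant $u-x$. When $u$ has prescribed length, the resulting inequality is affine in $u$. It therefore holds on the closed convex hull of such $u$, which is by definition a ball of the atomic norm.

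**An explicit constant.** The same inequality gives the error constant $\sqrt{1+\delta}/(\delta_\Sigma(f)-\delta)$ for every model and every regularizer.

**Two corrections.** Theorems 1.1 and 1.2 of [6] are proved exactly as stated. Theorem 3.1 is proved with its thresholds and with the constant derived in its proof, except for two assertions that are false. Section 4 identifies them and the Appendix gives counterexamples. The proof does not depend on the Appendix.

### Credit

Polarizing the restricted isometry property is classical: see Candès [3, Lemma 2.1], and [5, Lemma 6.16] for the corresponding bound on non-orthogonal vectors. Xu and Xu [9] bound a cross term atom by atom to derive the condition $\delta_k+\theta_{k,k}<1$ of [1].

That approach estimates $B(x,u)$ and $B(x,x)$ separately. For orthonormal $x,u$ this costs $2\delta$, whereas estimating $B(x,u-x)$ at once costs $\sqrt2\,\delta$. This is the difference between the thresholds $1/2$ and $1/\sqrt2$. Our test vectors $u-(1\pm\beta)x$ also occur inside the weighted sums of [6], which follow [2].

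## 2. Statement

Let $\mathcal H,\mathcal F$ be real or complex Hilbert spaces of any dimension. We write $\langle\cdot,\cdot\rangle$ for the **real part** of the inner product.

Let $\Sigma\subset\mathcal H$ be a cone, meaning $t\Sigma\subset\Sigma$ for all $t\ge0$, that contains a nonzero vector. It need not be convex or closed. It is a *union of subspaces* if $\Sigma=-\Sigma$.

A continuous linear map $M:\mathcal H\to\mathcal F$ has the *restricted isometry property* (RIP) with constant $\delta\geq 0$ if
$$
\big|\,\|Ma\|^2-\|a\|^2\,\big|\le\delta\|a\|^2\qquad\text{for all }a\in\Sigma-\Sigma .
$$

A *regularizer* is any function $f:\mathcal H\to\mathbb R\cup\{+\infty\}$ that is finite on $\Sigma$. Its descent set is
$$
T=\{z\in\mathcal H:\ f(x_0+z)\le f(x_0)\text{ for some }x_0\in\Sigma\}.
$$

**The atomic norm.** Let $K$ be the closed convex hull of the unit vectors of $\Sigma$, and put
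$$
\|y\|_\Sigma=\inf\{t\ge0:\ y\in tK\}\in[0,+\infty].
$$
This gauge is sublinear because $K$ is convex. Since $K$ lies in the unit ball, $\|y\|_\Sigma\ge\|y\|$, with equality on $\Sigma$. Since $K$ is closed, the infimum is attained when it is finite.

We write $\|\cdot\|_{\pm\Sigma}$ for the gauge of the cone $\Sigma\cup(-\Sigma)$. Thus $\|\cdot\|\le\|\cdot\|_{\pm\Sigma}\le\|\cdot\|_\Sigma$, and the last two coincide for a union of subspaces.

**The thresholds.** For $z\ne0$, let $X(z)$ be the set of nonzero $x\in\Sigma$ with $\|x+z\|_\Sigma<\infty$. For $x\in X(z)$, define $r,s\ge0$ by
$$
r=\|x+z\|_\Sigma,\qquad s^2=r^2-\|x\|^2-2\langle x,z\rangle=\|z\|^2+\big(r^2-\|x+z\|^2\big). \tag{1}
$$
In particular $s\ge\|z\|>0$. Set
$$
w=\tfrac12\big(\beta\|x\|^2+s^2/\beta\big),\qquad \delta_\Sigma(x,z)=\frac{-\langle x,z\rangle}{w}.
$$
The three thresholds of [6] correspond to three choices of $\beta$.

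| Case | Model | $\beta$ | $\delta_\Sigma(x,z)$ |
|---|---|---|---|
| (U) | union of subspaces | $s/\Vert x\Vert$ | $-\langle x,z\rangle/(\Vert x\Vert\, s)$ |
| (C) | cone | $1$ | $-2\langle x,z\rangle/(r^2-2\langle x,z\rangle)$ |
| (C♯) | cone, sharper version | $\min(1,\,s/\Vert x\Vert)$ | as in (U) if $s\le\Vert x\Vert$, as in (C) otherwise |

In each case define
$$
\delta_\Sigma(f)=\inf_{z\in T\setminus\{0\}}\ \sup_{x\in X(z)}\delta_\Sigma(x,z),
\qquad
D_\Sigma(f,\delta)=\inf_{z\in T\setminus\{0\}}\ \sup_{x\in X(z)}D(x,z),
$$
where
$$
D(x,z)=\frac{2\,(-\langle x,z\rangle-\delta w)}{\|x\|\,(\|x\|+r)}. \tag{2}
$$
In [6] the suprema are written over all of $\Sigma$. For $x\notin X(z)$ the quotients are zero or undefined, so these $x$ play no role when $\delta_\Sigma(f)>\delta\ge0$.

**Theorem.** *In any of the three cases, let $M$ have the RIP with constant $\delta<\delta_\Sigma(f)$. Let $x_0\in\Sigma$ and $\|e\|\le\eta\le\epsilon$. Let $x^*$ be a minimizer of*
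$$
\min_{y\in\mathcal H} f(y)\quad\text{subject to}\quad\|My-(Mx_0+e)\|\le\epsilon, \tag{P}
$$
*or, more generally, any feasible point with $f(x^*)\le f(x_0)$. Then*
$$
\|x^*-x_0\|\le\frac{\sqrt{1+\delta}}{\delta_\Sigma(f)-\delta}\,(\eta+\epsilon) \tag{a}
$$
*and*
$$
D_\Sigma(f,\delta)\,\|x^*-x_0\|_{\pm\Sigma}\le 2\sqrt{1+\delta}\,(\eta+\epsilon). \tag{b}
$$
*In particular, $x_0$ is the unique minimizer of $f(y)$ subject to $My=Mx_0$.*

## 3. Proof

Put $z=x^*-x_0$. Then $z\in T$, and $\|Mz\|\le\eta+\epsilon$ by the triangle inequality. We may assume $z\ne0$. The set $X(z)$ is nonempty because $\delta_\Sigma(f)>0$. Fix $x\in X(z)$, with $r,s,\beta,w$ as above.

Let
$$
B(a,b)=\langle Ma,Mb\rangle-\langle a,b\rangle .
$$
This form is continuous, symmetric and real-bilinear. The RIP says that $|B(a,a)|\le\delta\|a\|^2$ on $\Sigma-\Sigma$.

**Step 1: one secant.** Let $v=u-x$, where $u\in\Sigma$ and $\|u\|=r$. Both vectors $v\pm\beta x=u-(1\mp\beta)x$ lie in $\Sigma-\Sigma$, because either $0<\beta\le1$ or $\Sigma=-\Sigma$. By polarization, the RIP and the parallelogram law,
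$$
4\beta B(x,v)=B(v+\beta x,v+\beta x)-B(v-\beta x,v-\beta x)\le2\delta\big(\beta^2\|x\|^2+\|v\|^2\big).
$$
Since $\|x+v\|=r$, this reads
$$
4\beta B(x,v)\le2\delta\big(\beta^2\|x\|^2+r^2-\|x\|^2-2\langle x,v\rangle\big). \tag{3}
$$

**Step 2: convexity.** Both sides of (3) are continuous affine functions of $v$. So (3) holds on the closed convex hull of the vectors $v$ of Step 1. This hull is $rK-x$, which contains $z$ by the definition of $r$. At $v=z$, the right side of (3) is $2\delta(\beta^2\|x\|^2+s^2)=4\beta\delta w$. Hence $B(x,z)\le\delta w$. By Cauchy–Schwarz and the RIP at $x=x-0$,
$$
-\langle x,z\rangle-\delta w\ \le\ -\langle Mx,Mz\rangle\ \le\ \sqrt{1+\delta}\,\|x\|\,(\eta+\epsilon). \tag{4}
$$

**Step 3: divide.** We have $w\ge\|x\|\,s\ge\|x\|\,\|z\|$. Dividing (4) by $w$ gives
$$
\delta_\Sigma(x,z)-\delta\le\frac{\sqrt{1+\delta}\,(\eta+\epsilon)}{\|z\|}.
$$
Also $\|x\|+r\ge\|z\|_{\pm\Sigma}$, by the triangle inequality for $z=(x+z)+(-x)$. Dividing (4) by $\frac12\|x\|(\|x\|+r)$ gives
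$$
D(x,z)\le\frac{2\sqrt{1+\delta}\,(\eta+\epsilon)}{\|z\|_{\pm\Sigma}}.
$$
Taking suprema over $x\in X(z)$ proves (a) and (b).

Finally, (a) with $\eta=\epsilon=0$ shows that $x_0$ is the only $y$ with $My=Mx_0$ and $f(y)\le f(x_0)$. ∎

## 4. Comparison with the original statements

**Theorems 1.1 and 1.2 of [6].** These concern cases (U) and (C). They assert exact recovery, and a bound $\|x^*-x_0\|\le C_\Sigma(f,\delta)(\eta+\epsilon)$ with $C_\Sigma(f,\delta)<\infty$. Our theorem contains both, also for the sharper threshold (C♯).

As an illustration, when $\delta<1/\sqrt2\le\delta_\Sigma(f)$, the constant in (a) is at most
$$
\frac{\sqrt{2(1+\delta)}}{1-\sqrt2\,\delta}.
$$
This is the Cai–Zhang noise constant for sparse vectors [2, Theorem 2.1]. It is smaller by a factor $\sqrt2$ than the constant given for group sparsity in [6, Theorem 4.3].

**Theorem 3.1 of [6].** This asserts that $D_\Sigma(f,\delta)>0$ and
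$$
\|x^*-x_0\|\le\|x^*-x_0\|_\Sigma\le\frac{2\sqrt{1+\delta}}{D_\Sigma(f,\delta)}\,(\eta+\epsilon). \tag{5}
$$
Its proof uses the parameters $\rho=\langle x,x+z\rangle/\|x\|^2$ and $\alpha=r^2/\|x\|^2$. They translate into ours by
$$
1-\rho=-\langle x,z\rangle/\|x\|^2,\qquad 1+\alpha-2\rho=s^2/\|x\|^2 .
$$
The displayed statement differs from its proof in two places, evidently by misprint.

- The proof splits the cone case according to whether $\rho\ge\alpha/2$, that is, $s\le\|x\|$. This is (C♯). The statement prints the condition $\langle x,z\rangle\ge r^2/2$, which never holds by (1), so literally it describes (C). We cover both readings.
- The proof ends with the constant $G_\Sigma(\rho,\alpha,\delta)/(1+\sqrt\alpha)$, which equals (2) and is the constant used in the applications of [6]. The statement omits the factor $\|x\|$ in the denominator, and in case (U) a factor $2$ before $\delta$. The printed expression is at most $2\|z\|$, and $T$ contains $y$ or $-y$ for every $y\in\Sigma$, so its infimum is never positive. We therefore use (2).

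With this reading, (b) is inequality (5) for unions of subspaces. For general cones, it is (5) with $\|\cdot\|_{\pm\Sigma}$ in the middle, so it gives the same bound on $\|x^*-x_0\|$. Two assertions remain.

1. *The use of $\|\cdot\|_\Sigma$ in (5) for non-symmetric cones.* This is false (Example A). The triangle inequality in [6] uses $\|x\|_\Sigma$ where $\|-x\|_\Sigma$ is needed.

2. *The positivity of $D_\Sigma(f,\delta)$.* This is true in case (C). Indeed, if $\delta_\Sigma(x,z)>\delta$, then $\langle x,z\rangle<0$, so
$$
2w=\|x\|^2+s^2=r^2-2\langle x,z\rangle\ge\max(\|x\|,r)^2\ge\tfrac12\|x\|(\|x\|+r).
$$
Hence $D(x,z)\ge\frac12(\delta_\Sigma(x,z)-\delta)$, and $D_\Sigma(f,\delta)\ge\frac12(\delta_\Sigma(f)-\delta)>0$.

   In cases (U) and (C♯), positivity is false in general (Example B). The argument in [6] gives it for each $z$, but not for the infimum over $z$. Since [6] deduces Theorem 1.2 from this assertion, that deduction has a gap for unions of subspaces. Inequality (a) closes the gap.

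## Appendix: the two counterexamples

In both examples $M$ is the identity, $\delta=0$, $e=0$ and $\eta=0$.

### Example A: the gauge must be symmetrized

Take $\mathcal H=\mathbb R$, $\Sigma=[0,\infty)$ and $f=|\cdot|$, so that $T=(-\infty,0]$. For $z<0$, the choice $x=-z$ gives $\delta_\Sigma(x,z)=1$ and $D(x,z)=2$. Thus $\delta_\Sigma(f)=1$ and $D_\Sigma(f,0)\ge2$.

For $x_0=1$ and $\epsilon=1/2$, the minimizer of (P) is $x^*=1/2$. Then $\|x^*-x_0\|_\Sigma=+\infty$, so (5) fails. Here (a) holds with equality.

### Example B: $D_\Sigma(f,\delta)$ can vanish

We construct a union of subspaces with $\delta_\Sigma(f)\ge1/10$ in cases (U) and (C♯), for which no finite $C$ gives $\|x^*-x_0\|_\Sigma\le C(\eta+\epsilon)$. By (b), this forces $D_\Sigma(f,0)=0$.

**Construction.** For odd $n\ge11$, let $\mathcal H_n=\mathbb C\times\mathbb R$, viewed as Euclidean $3$-space. Let $\Sigma_n\subset\mathcal H_n$ be the graph of
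$$
\varphi_n(Re^{i\theta})=\frac Rn\sin n\theta\qquad(R\ge0).
$$
Since $n$ is odd, $\Sigma_n$ is a union of lines through the origin. The function $\varphi_n$ is $1$-Lipschitz, because it is continuous and, away from the origin,
$$
|\nabla\varphi_n|^2=n^{-2}\sin^2n\theta+\cos^2n\theta\le1 .
$$
Let $\mathcal H$ be the orthogonal sum of the $\mathcal H_n$, and let $\Sigma=\bigcup_n\Sigma_n$. Let $f$ be $0$ on $\Sigma$ and $+\infty$ elsewhere. Then $T=\Sigma-\Sigma$.

**The threshold is at least $1/10$.** It suffices to treat (C♯), since its $w$ is at least that of (U). Let $z\in\Sigma-\Sigma$ be nonzero.

Suppose first that $z=u-x$ with $u,x\in\Sigma$ in different summands. Replacing $(u,x)$ by $(-x,-u)$ if necessary, assume $\|u\|\le\|x\|$. Then $-\langle x,z\rangle=\|x\|^2$ and $s^2=\|z\|^2\le2\|x\|^2$. So $w\le\frac32\|x\|^2$ and $\delta_\Sigma(x,z)\ge2/3$.

Otherwise $z=(p,t)\in\Sigma_n-\Sigma_n$ for some $n$, and $|t|\le|p|$ by the Lipschitz bound. By scaling, assume $|p|=1$. Choose an integer $k$ such that $\omega=e^{ik\pi/n}$ makes an angle at most $\pi/(2n)$ with $-p$. Put
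$$
x=((n+1)\omega,\,0)\in\Sigma_n .
$$
Then $x+z=(q,t)$ with $n\le|q|\le n+2$.

As $\tau$ runs from $0$ to $\tan(2\pi/n)$, the point $q(1+i\tau)$ has modulus at least $n$ and its argument increases by $2\pi/n$. Along this segment $\varphi_n$ therefore takes a value $\ge1$ and a value $\le-1$, and hence takes the value $t$. The same holds as $\tau$ runs from $0$ to $-\tan(2\pi/n)$.

Consequently $x+z=\lambda u_++(1-\lambda)u_-$ for some $\lambda\in[0,1]$ and $u_\pm\in\Sigma_n$ with
$$
\|u_\pm-(x+z)\|\le(n+2)\tan(2\pi/n)\le13\tan(2\pi/11)<9 .
$$
By convexity of $\|\cdot\|_\Sigma^2$ and the variance identity,
$$
r^2\le\lambda\|u_+\|^2+(1-\lambda)\|u_-\|^2\le\|x+z\|^2+81 .
$$
Since $\|z\|^2\le2$, formula (1) gives $s^2\le83<\|x\|^2$. Therefore
$$
\delta_\Sigma(x,z)=\frac{-\langle x,z\rangle}{\|x\|\,s}\ge\frac{\cos(\pi/22)}{\sqrt{83}}>\frac1{10}.
$$

**No finite constant exists for the atomic norm.** The points $x_0=(1,0)$ and $x^*=(e^{i\pi/(2n)},1/n)$ lie in $\Sigma_n$, at distance less than $2/n$. So $x^*$ minimizes (P) for $\epsilon=2/n$.

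Let $\ell(y)$ be $n$ times the last coordinate of the $\mathcal H_n$-component of $y$. This continuous linear functional is at most $1$ on the unit vectors of $\Sigma$, hence on $K$. Thus
$$
\|x^*-x_0\|_\Sigma\ge\ell(x^*-x_0)=1=\frac n2\,(\eta+\epsilon).
$$
Since $n$ can be arbitrarily large, the claim follows. ∎
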